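\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\begin{center}
{\bf THE LARGEST POSSIBLE EXCHANGE COUPLING\\
OF BINARY, TERNARY AND ARBITRARY MAGNETIC MULTILAYERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
For a metallic spacer with a multi-orbital tight-binding band structure we
determine how strong the interlayer exchange $J$ can become when the magnetic
slabs are varied without restriction. At zero temperature and to leading order
in the spacer thickness $D$ we prove: $(i)$ that no slabs, however composed,
disordered or correlated, give more than
$|J|=\pi^2\epsilon_0(\hbar\omega_p)^2/(16e^2D)$, where $\omega_p$ is the plasma
frequency of the spacer; $(ii)$ that for every spacer with a mirror plane
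parallel to the layers this value is approached by explicit stacks, which thus
exceed the usual $D^{-2}$ law by a whole power of $D$; and $(iii)$ that, in a
model with parabolic in-plane dispersion, stacks without hole-like layers obey
sharp inverse-square bounds on both the coupling and the induced moments. We also
find all attainable dependences of the energy on the angle between the
magnetizations.
\end{abstract}

\section{Introduction}

The oscillatory coupling of two ferromagnets across a metal is explained by the
spin-dependent confinement of the spacer electrons, \cite{edwards,bruno}. For
given magnets the standard asymptotic theory yields $J\propto D^{-2}$, with an
amplitude fixed by the reflection coefficients at a few points of the Fermi
surface; a slower decay is obtained if the Fermi surface of the spacer is nested,
\cite{chappert}. The reflection coefficients depend on the entire stack. S\"uss,
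Krey and Krompiewski, \cite{suess}, compared eight Co/Ni sequences across Cu
{\it ab initio} and found that rearranging the layers changes the size and even
the sign of $J$. They also found that the moments induced in Cu die out within
about two monolayers. Later work has shown how to tune the coupling by
superlattice spacers, \cite{ferreira}, by hybridization gaps, \cite{umerski}, and
by a bias, \cite{walker}. All these studies concern particular families of
structures.

Here we determine the optimum over {\it all} magnets, which to our knowledge has
not been done before. Several of the tools are borrowed. A slow twist gives bounds
of order $1/D$, as in \cite{lsm} and, for persistent currents, in
\cite{watanabe,takasan}. The relation between twists and the Drude weight goes
back to Kohn, \cite{kohn}. Our optimal stack is an electronic version of the
complementary media of \cite{pendry}. The closest magnetic precedent is the
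enhancement of the RKKY interaction of two point spins by a p-n junction with
matched Fermi surfaces, \cite{zhang}. The piecewise parabolic energy found below
is familiar from long Josephson junctions, \cite{ishii}, and passivity has been
used to bound Casimir forces, \cite{lambrecht}. The new results are the exact
multi-band constant, its validity for interacting magnets, its attainment to all
orders in the exchange splitting, and inverse-square bounds that are uniform in
the stacking.

\section{Method and Results}

A spacer metal is divided into principal layers of thickness $d$, such that only
adjacent layers are coupled. Each layer is a periodic array of $L^2$ cells of area
$A$. With energies counted from the Fermi level, the spin-independent Hamiltonian
at in-plane wave vector $k$ and its Bloch matrix are
\[
(h\psi)_z=t^\dagger\psi_{z-1}+u\psi_z+t\psi_{z+1},\qquad
h(k,q)=u+te^{iq}+t^\dagger e^{-iq}.
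\]
The matrices $u(k)$, $t(k)$ come from hoppings of finite range and may have any
size. We call $k$ {\it regular} if the real zeros $q_j$ of $\det h(k,q)$ are
simple, and we make the generic assumption that almost all $k$ are regular. Let
$v_j=\partial\varepsilon/\partial q$ be the slope of the band at $q_j$, let
$\langle\cdot\rangle$ denote zone averages, and put
\begin{equation}\label{K}
K=\frac1{4\pi}\Big\langle\sum_j|v_j|\Big\rangle_k>0 .
\end{equation}
The Drude plasma frequency normal to the layers is related to $K$ by
$Kd/A=\epsilon_0(\hbar\omega_p)^2/(4e^2)$.

The spacer may be a fixed sequence of such metals, with $N_i$ layers, constants
$K_i$ and second-quantized Hamiltonians $H_i$. The whole system is
\[
H(\theta)=\sum_iH_i+\sum_iI_i+H_L+e^{-i\theta S_y}H_R\,e^{i\theta S_y},
\]
where $S_y$ is a component of the total spin. The magnet $H_L$ acts on the first
spacer layer and on finitely many degrees of freedom of its own, and $H_R$ does
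the same at the last layer. The interface $I_i$ acts on the two layers where
metals $i$ and $i+1$ meet, and possibly on degrees of freedom of its own; it is
invariant under spin rotations. Apart from being Hermitian and even in the
fermion operators, these terms are {\it arbitrary}. They may contain
interactions, disorder and any number of layers, and may be chosen anew for each
spacer thickness.

Let $E(\theta)$ be the lowest eigenvalue in Fock space, $\bar E$ its mean over
$\theta$, and
\[
W(\theta)=\frac{E(\theta)-\bar E}{L^2},\qquad
J=\frac{W(\pi)-W(0)}{2A},\qquad
C=\Big(\sum_i\frac{N_i}{K_i}\Big)^{-1}.
\]
This $J$ is normalized as in \cite{suess}, whose unit cell contains two spacers.
It is positive for ferromagnetic coupling.

\medskip\noindent{\bf Theorem 1 (upper bound).} {\it For every $\epsilon>0$ there
is an $N_0$, depending only on $\epsilon$ and the bands of the spacer metals, such
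that for $L,N_i\ge N_0$ and all magnets and interfaces}
\begin{equation}\label{curv}
W''(\theta)\le(1+\epsilon)\,C\qquad\text{\it in the sense of distributions.}
\end{equation}

To see what this implies, consider the $2\pi$-periodic function
\[
b(\theta)=\tfrac12(\pi-|\theta|)^2-\tfrac{\pi^2}6
=2\sum_{p\ge1}\frac{\cos p\theta}{p^2}\qquad(|\theta|\le\pi),
\]
which satisfies $b''=1-2\pi\delta$. By (\ref{curv}), $(1+\epsilon)C-W''$ is a
positive measure of mass $2\pi(1+\epsilon)C$. Hence
\begin{equation}\label{rep}
W(\theta)=(1+\epsilon)\,C\int b(\theta-\varphi)\,d\rho(\varphi)
\end{equation}
with a probability measure $\rho$. Up to the factor $1+\epsilon$, the torque $W'$
is therefore at most $\pi C$ in modulus, the $p$-th harmonic of $W$ has amplitude
at most $2C/p^2$, and $|J|\le\pi^2C/(4A)$. For a single metal of thickness $D=Nd$
the last bound equals
\begin{equation}\label{Jmax}
J_{\max}=\frac{\pi^2}{16}\,\frac{\epsilon_0(\hbar\omega_p)^2}{e^2D}.
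\end{equation}

\noindent{\it Proof.} In steps 1--3 we treat one metal and omit its index. All
estimates are uniform in $\theta$ and in the magnets and interfaces.

{\it 1. The interior is close to the bulk Fermi sea.} Close the layers
$2,\dots,N-1$ into a ring, with one-particle Hamiltonian $h_0$ and second
quantization $H_0$. Then $H(\theta)=H_0+H_{\rm out}+V$, where $H_{\rm out}$ acts on
the remaining degrees of freedom. The term $V$ consists of three planes of bulk
bonds, so $\|V\|\le cL^2$. The lowest eigenvalues obey
$E\le E_0+E_{\rm out}+\|V\|$. In a ground state of $H(\theta)$ the expectation of
$H_0$ therefore exceeds $E_0$ by at most $2\|V\|$.

Let $\gamma$ be the spin-averaged one-particle density matrix of that state on the
ring, and let $P$ project on the negative spectrum of $h_0$. The excess energy is
$2\tr h_0(\gamma-P)$. From $0\le\gamma\le1$ we have
$P(\gamma-P)^2P\le P(1-\gamma)P$ and
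$P^\perp(\gamma-P)^2P^\perp\le P^\perp\gamma P^\perp$, as in \cite{bach}. Thus
\[
\tr|h_0|(\gamma-P)^2\le\tr h_0(\gamma-P)\le cL^2 .
\]
If $n(\eta)$ counts the eigenvalues of $h_0$ in $[-\eta,\eta]$, this gives
$\tr(\gamma-P)^2\le n(\eta)+cL^2/\eta$. The Fermi surface has measure zero. Letting
$L,N\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}\label{HS}
\tr(\gamma-P)^2=o(NL^2).
\end{equation}

{\it 2. A twist with an interband part.} Fix a smooth function $g$ on $[0,1]$,
equal to $0$ near $0$ and to $1$ near $1$. Fix also a Hermitian matrix $X(k,q)$
which is continuous in $k$ and a trigonometric polynomial in $q$, so that as an
operator it has finite range in $z$. With $g$ and $g'$ evaluated at $z/N$, set
\[
G=g+\frac{g'X+Xg'}{2N},\qquad M=-[G,[G,h]] .
\]
For large $N$, $G$ equals $0$ near the left end and $1$ near the right end, and $M$
is supported well inside the ring. Let $B$ be a translation-invariant operator of
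finite range and $a=a(z/N)$ a smooth function. Taylor's formula for the matrix
elements gives, in operator norm,
\[
[G,aB]=\frac{ig'a}{N}\,\nabla B+O(N^{-2}),\qquad \nabla B=\partial_qB-i[X,B].
\]
The remainder has bounded range, and commuting any operator of bounded range with
$G$ gains a factor $O(1/N)$. Hence $M=N^{-2}g'^2\,\nabla^2h+O(N^{-3})$, and
$\tr M^2=O(L^2N^{-3})$. By (\ref{HS}) and the Cauchy--Schwarz inequality,
$\tr(\gamma-P)M=o(L^2/N)$. The trace $\tr PM$ is a Riemann sum of a bounded
function that is continuous off the Fermi surface. Therefore
\begin{equation}\label{trM}
\tr\gamma M=\frac{L^2}N\Big(\langle\Phi_X\rangle_{k,q}\int_0^1g'^2+o(1)\Big),
\qquad \Phi_X=\tr P(k,q)\nabla^2h(k,q).
\end{equation}

{\it 3. Choice of the twist.} With primes denoting $\partial_q$,
\[
\nabla^2h=h''-i[X',h]-2i[X,h']-[X,[X,h]].
\]
The second term does not contribute to $\Phi_X$, because $P$ commutes with $h$. Let
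$\alpha$ run over occupied and $\beta$ over empty bands, and put
$\Delta=\varepsilon_\beta-\varepsilon_\alpha$. Evaluating the other terms and
completing the square gives
\[
\Phi_X=\tr Ph''-2\sum_{\alpha,\beta}\frac{|h'_{\alpha\beta}|^2}{\Delta}
+2\sum_{\alpha,\beta}\frac{|h'_{\alpha\beta}-i\Delta X_{\alpha\beta}|^2}{\Delta}.
\]
By second-order perturbation theory, the first two terms add up to $\mathcal E''$
off the Fermi surface, where $\mathcal E=\sum_\alpha\varepsilon_\alpha$. For regular
$k$ the periodic function $\mathcal E(q)$ is smooth except at the $q_j$, where its
slope drops by $|v_j|$. The integral of $\mathcal E''$ over the smooth pieces is
thus $\sum_j|v_j|$, and $\langle\mathcal E''\rangle_{k,q}=2K$.

Choose $X_{\alpha\beta}=-ih'_{\alpha\beta}/\Delta$ wherever no band lies within
$\eta$ of zero, and $X=0$ elsewhere. This $X$ is bounded, and
$\langle\Phi_X\rangle\to2K$ as $\eta\to0$ by monotone convergence. Since
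$\langle\Phi_X\rangle$ is continuous in $X$ in the mean-square norm, we may
approximate $X$ by a matrix of the kind allowed in step 2. Also $\int g'^2$ can be
made arbitrarily close to $1$. So $g$ and $X$ can be fixed such that, for large
$L$ and $N$,
\begin{equation}\label{one}
\tfrac12\tr\gamma M\le(1+\epsilon)L^2K/N .
\end{equation}

{\it 4. The trial states.} Put $f_i=CN_i/K_i$, so that $\sum_if_i=1$. Let $\hat G$
be the generator which on metal $i$ is the second quantization of
$(f_1+\dots+f_{i-1}+f_iG_i)\,\sigma_y/2$. On the remaining degrees of freedom it is
their $y$-spin multiplied by $0$ in the left magnet, by $f_1+\dots+f_i$ in
interface $i$, and by $1$ in the right magnet. Then $e^{-i\vartheta\hat G}$ leaves
$H_L$ and all $I_i$ invariant and turns the right magnet by $\vartheta$. Apply
$e^{\mp i\vartheta\hat G}$ to a ground state of $H(\theta)$ and use the results as
trial states for $H(\theta\pm\vartheta)$. Odd orders cancel in the sum, and
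\[
E(\theta+\vartheta)+E(\theta-\vartheta)-2E(\theta)
\le\vartheta^2\sum_i\tfrac12f_i^2\tr\gamma_iM_i+O(\vartheta^4).
\]
For a given system the remainder is uniform in $\theta$. Insert (\ref{one}), use
$\sum_if_i^2K_i/N_i=C$, and let $\vartheta\to0$. \hfill$\square$

\medskip
A weaker bound holds for thin spacers too. For one metal with $N\ge2$, take
$G=(z-1)/(N-1)$ in step 4, with $\gamma$ now referring to all $N$ layers. Each of
the $N-1$ bonds contributes at most $\|t(k)\|_1/(N-1)^2$ per $k$ to $\tr\gamma M$,
where $\|\cdot\|_1$ is the trace norm. Thus
$W''\le\langle\|t\|_1\rangle_k/(2N-2)$, with the average over the allowed $k$. This
remains true if the spacer contains density-density interactions of any range,
since they commute with this twist.

\bigskip
We next show that Theorem 1 cannot be improved. Suppose that the metal has a mirror
plane through the middle of each principal layer. That is, there is a
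$k$-independent unitary $R$ with
\[
R^2=1,\qquad RuR=u,\qquad RtR=t^\dagger .
\]
This holds for the (001) and (011) orientations of cubic metals considered in
\cite{suess}: one takes an odd number of atomic planes per principal layer and
refers the Bloch phases to the atomic positions.

Let $\Pi=(1+R\sigma_z)/2$ and $\Lambda>0$. The stack has three parts.
\begin{enumerate}
\item[(a)] Layers $z=0,\dots,N$ of the metal, with amplitudes $\psi_z$. The hopping
block $t$ between layers $0$ and $1$ is replaced by $\sqrt2\,\Pi t$, which makes
layer $0$ the left magnet.
\item[(b)] A copy of (a) in reversed order, with amplitudes $\chi_N,\dots,\chi_0$
and with its Hamiltonian multiplied by $-\Lambda$. Its layer $0$ is the right
magnet.
\item[(c)] Between them, one layer $\psi_{N+1}$ with vanishing intralayer matrix.
It enters $(H\psi)_N$ as $t\psi_{N+1}$ and $(H\chi)_N$ as
$-\sqrt\Lambda\,t\psi_{N+1}$.
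\end{enumerate}
All hoppings have finite range, and none depends on $N$. For an $s$ band with $R=1$
the two magnets are half-metallic monolayers. The second metal has the Fermi
surface of the first, with electrons and holes exchanged, and its constant
(\ref{K}) is $\Lambda K$. For this two-metal spacer
\[
C=\frac{\Lambda}{1+\Lambda}\,\frac KN .
\]

\noindent{\bf Theorem 2 (attainment).} {\it $(i)$ For this stack,
$W(\theta)=C\,[b(\theta)+o(1)]$ uniformly in $\theta$ as $L,N\to\infty$. In
particular $J=-(1+o(1))\,\pi^2C/(4A)$.

$(ii)$ Let the spacer be $N$ layers of one metal with such a mirror plane, and let
the magnets be chosen freely. The possible uniform limits of $NW/K$, for
$L\to\infty$ followed by $N\to\infty$, are exactly the functions
$\int b(\theta-\varphi)\,d\rho(\varphi)$ with $\rho$ a probability measure. In
particular $\sup|J|/J_{\max}\to1$, and the supremum is approached by laterally
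uniform, collinear stacks.}

\medskip\noindent{\it Proof.} The idea is that exact zero modes produce a cusp at
$\theta=0$ which uses up the whole measure in (\ref{rep}).

Fix a regular $k$ and unit vectors $\xi_j$ with $h(q_j)\xi_j=0$. Since
$Rh(q)R=h(-q)$, the vector $R\xi_j$ belongs to the Fermi point $-q_j$, with slope
$-v_j$. Let $|\pm\rangle$ be the eigenvectors of $\sigma_y$, with
$\sigma_z|\pm\rangle=|\mp\rangle$. Then
\[
\Psi^j_z=e^{iq_jz}\,\xi_j|+\rangle+e^{-iq_jz}\,R\xi_j|-\rangle
\]
solves the bulk equation at zero energy and obeys $\Psi^j_{-z}=R\sigma_z\Psi^j_z$.
In particular $\Pi\Psi^j_0=\Psi^j_0$. Define
\[
\psi_0=\Psi^j_0/\sqrt2,\qquad \psi_z=\Psi^j_z\ \ (1\le z\le N+1),\qquad
\chi_z=\psi_z/\sqrt\Lambda\ \ (0\le z\le N).
\]
This is a zero mode of the stack at $\theta=0$. Indeed, on layers $1,\dots,N$ of (a)
the equation is the bulk equation. On layer $0$ it reads
\[
u\psi_0+\sqrt2\,\Pi t\psi_1
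=(u\Psi^j_0+t\Psi^j_1+t^\dagger\Psi^j_{-1})/\sqrt2=0 .
\]
The equations in (b) are those in (a) multiplied by $-\sqrt\Lambda$. On layer (c) we
have $t^\dagger(\psi_N-\sqrt\Lambda\,\chi_N)=0$. Since the $q_j$ are distinct, the
Gram matrix of these modes is $2N(1+1/\Lambda)\,\delta_{ij}+O(1)$.

A rigid spin rotation of everything to the right of layer $1$ of (a) moves the
dependence on $\theta$ into the bond between layers $1$ and $2$, which becomes
$te^{-i\theta\sigma_y/2}$. The matrix elements of $\partial_\theta H$ at $\theta=0$
between our modes are thus $O(1)$. The diagonal ones are
\[
-\tfrac12\,\xi_j^\dagger h'(q_j)\xi_j
+\tfrac12\,(R\xi_j)^\dagger h'(-q_j)R\xi_j=-v_j .
\]
The contribution of $k$ to $E$ is $\sum_n\min(\varepsilon_n(\theta),0)$, where the
levels $\varepsilon_n$ can be chosen analytic in $\theta$. At $\theta=0$ its slope
drops by $\sum|\varepsilon_n'(0)|$, summed over the levels with
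$\varepsilon_n(0)=0$. By degenerate perturbation theory this is the trace norm of
$\partial_\theta H$ compressed to the kernel of $H$. A trace norm is at least the
sum of the moduli of the diagonal elements in any orthonormal family.
Orthonormalizing our modes, we find that the drop is at least
\[
\frac{\sum_j|v_j|}{2N(1+1/\Lambda)}-O(N^{-2}).
\]
The regular $k$ form an open set of full measure, and the error is uniform on its
compact subsets. At every other $k$ the drop is non-negative. Summing over $k$, the
slope of $W$ drops at $\theta=0$ by at least $(1-o(1))\,2\pi C$.

By (\ref{rep}) the same drop equals $2\pi(1+\epsilon)C\rho(\{0\})$, and $\epsilon$
may tend to zero as $L,N\to\infty$. Hence $\rho(\{0\})\to1$, which proves $(i)$.

For $(ii)$, every limit has the stated form by (\ref{rep}) and the weak compactness
of the probability measures on the circle. Conversely, regard (b) and (c) together
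as the right magnet. By $(i)$, $NW/K\to b\,\Lambda/(1+\Lambda)$, and $\Lambda$ can
be as large as we please. Turning the last layer by $-\varphi$ gives
$b(\theta-\varphi)$. Now divide that layer into $n$ stripes of equal width, turned
by $-\varphi_1,\dots,-\varphi_n$. Cutting the whole stack along the borders of the
stripes changes the energy by $O(nNL)$, both for the striped system and for the
uniform ones. For $L\to\infty$ the new $W$ is therefore the average of the $n$
shifted functions. Averages of point masses are weakly dense among the probability
measures, and a diagonal sequence completes the proof. \hfill$\square$

\medskip
Thus the bounds on $J$, on the torque and on every harmonic are saturated by one
and the same stack. The slow decay does not depend on counting (b) as part of a
magnet. For $\Lambda=1$ the two magnetic layers are about $2Nd$ apart, and the
coupling equals (\ref{Jmax}) for this full distance. No nesting is needed, because
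the phase acquired in the first metal is undone in the second at every $k$.

\bigskip
Finally we ask whether stacking alone, without an inverted dispersion, can have
such an effect. We answer this for a single spacer band with $t=1$ and $u=u_0+s$,
where $|u_0|<2$ and $s=\hbar^2k^2/2m$ runs over $[0,\infty)$. Put
$v=\sqrt{4-u_0^2}$, so that $v_F=vd/\hbar$ is the Fermi velocity at $k=0$. We call a
collinear magnet {\it electron-like} if for each spin $\sigma=\pm1$ it is described
by a finite Hermitian matrix $T_\sigma+sB_\sigma$ with $B_\sigma>0$, and is attached
to the end layer of the spacer by $s$-independent hoppings. Its composition,
thickness and number of orbitals are arbitrary. Let $\mu_l$ be the moment per area,
in units of $\mu_B$, which one magnet induces in layer $l$ of a semi-infinite
spacer.

\medskip\noindent{\bf Theorem 3 (electron-like stacks).} {\it With suprema over all
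electron-like magnets,
\begin{equation}\label{inv}
\lim_{D\to\infty}D^2\sup|J|=\frac{\pi}{128}\,mv_F^2,\qquad
\lim_{l\to\infty}l^2\sup|\mu_l|=\frac{mv_F}{4\pi^2\hbar d}.
\end{equation}
Both values are approached with single magnetic monolayers.}

\medskip\noindent{\it Proof.} Let $H_{\sigma\sigma'}(s)$ be the one-particle matrix
with spin channel $\sigma$ of the left and $\sigma'$ of the right magnet. Put
\[
F(s,y)=\sum_{\sigma,\sigma'}\sigma\sigma'\,
\tr\ln\big(iy-H_{\sigma\sigma'}(s)\big).
\]
The identity $\int_0^\infty\ln(1+\varepsilon^2/y^2)\,dy=\pi|\varepsilon|$ and the
in-plane density of states $m/(2\pi\hbar^2)$ give
\[
2J=\frac{m}{2\pi^2\hbar^2}\int_0^\infty\!\!\int_0^\infty\re F(s,y)\,ds\,dy .
\]
Because $B_\sigma>0$, the matrix $iy-H_{\sigma\sigma'}(s)$ has imaginary part at
least $y$ whenever $\im s\le0$. So $F$ is analytic there, and at most
logarithmically singular as $y\to0$. For large $|s|+y$, with $s$ in the fourth
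quadrant, expand in the $s$-independent part of $H_{\sigma\sigma'}$. Closed paths
that do not visit both magnets cancel, so $F=O((|s|+y)^{-3})$. We may therefore
rotate the contour to $s=-ix$:
\begin{equation}\label{rot}
2J=\frac{m}{2\pi^2\hbar^2}\int_0^\infty\!\!\int_0^\infty\im F(-ix,y)\,dx\,dy .
\end{equation}

On this contour put $Y=x+y$. Define $\lambda=e^{-\kappa-iq}$, with $\kappa>0$ and
$0<q<\pi$, by $\lambda+\lambda^{-1}=-u_0+iY$. Then
\[
2\sin q\ge v,\qquad \sinh\kappa\ge Y/2,
\]
and for small $Y$ we have $\kappa=Y/v+O(Y^2)$ and $q(Y)=q(0)+O(Y^2)$. Each magnet
acts on the end layer through a self-energy $\Sigma$ with $\im\Sigma\le0$. Let
$r=(\lambda-\Sigma)/(\lambda^{-1}-\Sigma)$. Since
$|\bar\lambda^{-1}-\Sigma|\le|\lambda^{-1}-\Sigma|$,
\begin{equation}\label{r}
|r|\le1+\frac{|\lambda-\bar\lambda^{-1}|}{\im\lambda^{-1}}
=1+\frac{1-e^{-2\kappa}}{\sin q}\le e^{4\kappa/v}.
\end{equation}
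The determinant of the chain equals $1-\lambda^{2N-2}r_Lr_R$ times factors that
depend on at most one magnet, and these cancel in $F$. Hence
\[
F=\sum_{\sigma,\sigma'}\sigma\sigma'
\ln\big(1-\lambda^{2N-2}r_L^\sigma r_R^{\sigma'}\big),\qquad
|\lambda^{2N-2}r_L^\sigma r_R^{\sigma'}|\le Q=e^{-2\kappa(N-1-4/v)},
\]
and $Q<1$ for $N>1+4/v$. The logarithms are principal ones, because both
expressions for $F$ are continuous and vanish at infinity.

We claim that $|\im F|\le4\arctan Q$. After rescaling,
$F=\phi(\zeta_+)-\phi(\zeta_-)$ with $|\zeta_\pm|\le Q$, where
\[
\phi(\zeta)=\ln\frac{1-a_+\zeta}{1-a_-\zeta},\qquad|a_\pm|\le1 .
\]
The fraction is constant or maps the open unit disc onto a disc or half-plane that
omits $0$. So $\phi$ takes its values in a horizontal strip of width $\pi$. Centre
this strip on the real axis; its hyperbolic metric is then $|dw|/\cos(\im w)$. By
the Schwarz--Pick lemma, $\int d\tau/\cos\tau$ between the two values of $\im\phi$
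is at most $4\operatorname{artanh}Q$. The longest such interval is the symmetric
one, of length $4\arctan Q$. This proves the claim.

Insert the claim in (\ref{rot}) and substitute $Y=v\tau/(2N)$. Dominated
convergence, which applies because $e^{-\kappa}\le(1+Y/2)^{-1}$, gives
\[
2|J|\le(1+o(1))\,\frac{m}{2\pi^2\hbar^2}\,\frac{v^2}{N^2}
\int_0^\infty\tau\arctan(e^{-\tau})\,d\tau .
\]
The integral is $\sum_{n\ge0}(-1)^n(2n+1)^{-3}=\pi^3/32$. This is the upper bound in
the first formula of (\ref{inv}).

For the moments we use the diagonal Green function
$\mathcal G_l=(1-\lambda^{2l-2}r)/(\lambda^{-1}-\lambda)$. The occupation of layer
$l$ at real $s$ is $\frac12+\frac1\pi\int_0^\infty\re\mathcal G_l\,dy$. The spin
difference of $\mathcal G_l$ is analytic in the same region and is again
$O((|s|+y)^{-3})$. We rotate the contour for $y>\eta$ and let $\eta\to0$. This is
allowed because the truncated $y$-integrals are bounded on the real $s$ axis, and
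$\mathcal G_l$ is bounded on the rotated contour by (\ref{r}). Thus $\mu_l$ is given
by the right side of (\ref{rot}) with $F$ replaced by
$\mathcal G_l^+-\mathcal G_l^-$. From $|\lambda^{-1}-\lambda|\ge v$ and (\ref{r}),
\[
|\mu_l|\le\frac{m}{2\pi^2\hbar^2}\int_0^\infty\frac{2Y}v\,
e^{-2\kappa(l-1-2/v)}\,dY=(1+o(1))\,\frac{mv}{4\pi^2\hbar^2l^2}.
\]

For the lower bounds take monolayers with levels $c_\sigma+s$ and unit hopping, so
that $\Sigma=1/(iY-c_\sigma)$. Near $Y=0$ the function $r$ is jointly continuous in
$Y$ and $c_\sigma\in\mathbb R\cup\{\infty\}$. At $Y=0$ it runs through the whole unit
circle as $c_\sigma$ varies, and $c_\sigma=\infty$ can be approximated by finite
values. For each $N$ choose the levels such that, at $Y=0$, $r^-=-r^+$ in both
magnets and $\lambda^{2N-2}r_L^+r_R^+=\pm i$. At fixed $\tau$ we then have
$\im F\to\mp4\arctan e^{-\tau}$, so the bound is reached with either sign of $J$.
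For $\mu_l$ choose $r^-=-r^+$ such that $\lambda^{2l-2}r^+/(\lambda^{-1}-\lambda)$
is imaginary at $Y=0$. The same limit gives the second formula. \hfill$\square$

\medskip
The constants in (\ref{inv}) correspond to optimal total reflection in the theory
of \cite{bruno}. That theory keeps the magnets fixed as $D\to\infty$. Theorem 3
shows that resonances and stackings adapted to $D$ gain nothing further, and that
the decay of the induced moments is uniform over all electron-like magnets. As an
illustration of the scales, take $\hbar\omega_p=9$~eV, $mv_F^2/2=7$~eV and
$D=10$~nm, roughly as for Cu. Then (\ref{inv}) gives about $0.55$~mJ/m$^2$, whereas
(\ref{Jmax}) gives about $44$~mJ/m$^2$.

The sharp constants refer to zero temperature and to thick, clean spacers with a
fixed one-particle potential. They do not replace self-consistent calculations for
two Cu monolayers or for the moments inside the magnets. The stack of Theorem 2 is
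a model with exactly matched bands, and we have not identified a pair of real
metals that realizes it.

\end{document}
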